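\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Maximal real surfaces and threefolds in algebraic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Smith--Thom inequality bounds the total Betti number of a non-degenerate real hypersurface of degree $d$ in $(\R^*)^n$ by $d^n+2^n-2$. Harnack's curves attain this bound for $n=2$. We prove that it is attained in every degree for $n=3$ and $n=4$. We first construct maximal affine surfaces and threefolds whose successive sections at infinity are again maximal. We then show, in all dimensions, that any number of suitably placed hyperplanes can be removed from such a hypersurface without loss of maximality. It also follows that ordinary multiple points in at most four variables have real forms with maximal smoothings.
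\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All homology groups in this paper have coefficients in $\Z_2$, and $b(T)$ denotes the sum of the Betti numbers of a space $T$. A quasi-projective real algebraic variety $X$ satisfies the Smith--Thom inequality
\[
b(\R X)\le b(\C X),
\]
see for example \cite{DK00}. The variety is called \emph{maximal} if equality holds. The existence of maximal varieties in a given family is the higher dimensional form of the problem solved by Harnack for plane curves \cite{Har}.

We consider this problem for hypersurfaces in the algebraic torus. A hypersurface of degree $d$ in $(\C^*)^n$ is \emph{non-degenerate} if its closure in $\C\PP^n$ and the $n+1$ coordinate hyperplanes form a simple normal crossing divisor. The Lefschetz theorem determines its homology outside the middle degree, and the Euler characteristic gives the remaining Betti number \cite{DKh}. The total is $d^n+2^n-2$. Our main result is that real surfaces and threefolds attain this value in every degree.

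\begin{thm}\label{thm:torus}
Let $n\le 4$ and $d\ge1$. There is a non-degenerate real hypersurface $X$ of degree $d$ in $(\C^*)^n$ such that
\[
b(\R X)=d^n+2^n-2.
\]
\end{thm}

For $n=2$ the bound is attained by simple Harnack curves \cite{Har}, \cite{Mik}. For $d=1$ the hypersurface is the complement of a real hyperplane arrangement, and it is maximal by Zaslavsky's theorem \cite{Zas}. To our knowledge, examples of unbounded degree were not known for any $n\ge 3$. Simple Harnack curves themselves do not generalize: Brugall\'e, Mikhalkin, Risler, and Shaw proved that for $n\ge3$ the only torically maximal hypersurfaces of $\PP^n$ are hyperplanes \cite{BMRS}.

Earlier constructions in higher dimensions concern compact hypersurfaces. Viro constructed maximal surfaces of every degree in $\PP^3$ \cite{Vir79}. Itenberg and Viro constructed asymptotically maximal families in $\PP^n$ for all $n$ \cite{IV}. They also announced maximal projective hypersurfaces of every degree and dimension, but that construction is unpublished, see \cite[Section 3.4]{BS}. Demory constructed several families of maximal threefolds in $\PP^4$ \cite{Dem}. Bertrand extended the asymptotic result to toric varieties, and found Newton polytopes which admit no maximal hypersurface \cite{Ber}. A maximal projective hypersurface need not be maximal in the torus. For a curve, one needs in addition that all of its points on the coordinate lines be real and lie on a single component.

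The proof of Theorem \ref{thm:torus} has two steps. A real polynomial is \emph{flag maximal} if it defines a maximal affine hypersurface, and the same holds recursively for an affine part of the section at infinity. See Definition \ref{def:flag} for the precise conditions.

\begin{thm}\label{thm:flag}
Let $n\le4$ and $d\ge 1$. There is a flag maximal polynomial of degree $d$ in $n$ variables.
\end{thm}

The second step holds in every dimension. Theorem \ref{thm:torus} follows from the case $s=n+1$.

\begin{thm}\label{thm:remove}
Let $X\subset\PP^n$ be the projective closure of the zero set of a flag maximal polynomial of degree $d$. For every $s\ge1$ there are real hyperplanes $H_1,\dots,H_s$ such that $X+H_1+\dots+H_s$ is a simple normal crossing divisor and $U_s=X\setminus(H_1\cup\dots\cup H_s)$ is maximal. Moreover,
\begin{equation}\label{eq:beta}
b(\R U_s)=\sum_{i=0}^{n-1}\binom{s-1}{i}\bigl((d-1)^{n-i}+1\bigr).
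\end{equation}
\end{thm}

Theorem \ref{thm:flag} also has a local consequence. A smoothing of an isolated real hypersurface singularity is an \emph{M-smoothing} if its Milnor fibre is maximal. Such smoothings need not exist, even for plane curves \cite{KOS}.

\begin{corollary}\label{cor:local}
Let $n\le 4$ and $d\ge 2$. There is a real form of degree $d$ in $n$ variables which has an isolated singularity at the origin of $\C^n$ and admits an M-smoothing.
\end{corollary}

To prove Theorem \ref{thm:flag} we add homogeneous forms of degrees $0,1,\dots,d$ with rapidly decreasing coefficients. This is the small perturbation method of Harnack and Viro, and for $n=3$ our construction is a version of the one in \cite{Vir79}. The forms are close to cones whose vertices alternate between two points, like the pyramids in the triangulations of \cite{IV}. For $n=4$, two consecutive cones meet in a fibre product of plane curves. We make this curve maximal by interlacing the branch points of its two factors. Maximal intersections of two maximal surfaces in $\PP^3$ have also been obtained by Pasquereau, using combinatorial patchworking \cite{Pas}.

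We do not settle the case $n\ge5$. For $n=5$ the same method would require maximal fibre products of two surfaces over $\PP^2$, and we do not know whether these exist in large degree.

\begin{ques}
Do flag maximal polynomials of every degree exist in five or more variables?
\end{ques}

\section{Preliminaries}\label{sec:prelim}

\subsection{Flag maximal polynomials}

A form is \emph{non-singular} if it defines a non-singular hypersurface of complex projective space. We use the same letter for the form and for this hypersurface. The \emph{top form} of a polynomial is its homogeneous part of highest degree.

A polynomial $f$ of degree $d$ in $n$ variables is \emph{regular} if its top form and its zero set in $\C^n$ are both non-singular. The homogenization of $f$ is then non-singular. The zero set of $f$ is diffeomorphic to the Milnor fibre of the top form, so its total Betti number is $(d-1)^n+1$ \cite{Mil}.

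\begin{definition}\label{def:flag}
A real polynomial $f$ of degree $d$ in $n$ variables is \emph{maximal} if it is regular and its zero set in $\R^n$ has total Betti number $(d-1)^n+1$. A maximal polynomial is \emph{flag maximal} if $n=1$, or if in suitable real linear coordinates its top form is the homogenization of a flag maximal polynomial of degree $d$ in $n-1$ variables.
\end{definition}

Both notions are preserved by real linear changes of coordinates and by multiplication by non-zero constants. A polynomial in one variable is maximal when its roots are real and distinct.

A non-singular complex plane curve of degree $k$ has total Betti number $k^2-3k+4$. For a non-singular surface of degree $k$ in $\C\PP^3$ the total is
\begin{equation}\label{eq:yk}
y_k=k^3-4k^2+6k,
\end{equation}
and for a transverse intersection of surfaces of degrees $k$ and $l$ it is $kl(k+l-4)+4$. We will often use that an exact triangle $E\to E'\to E''\to E$ of finite dimensional vector spaces satisfies
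\begin{equation}\label{eq:triangle}
\dim E''=\dim E+\dim E'-2\rank(E\to E').
\end{equation}

\subsection{Sums of homogeneous forms}\label{sec:layers}

Let $n\ge2$, let $Y_0=1$, and let $Y_1,\dots,Y_d$ be non-singular real forms in $n$ variables with $\deg Y_k=k$. Assume that $Y_k$ and $Y_{k+1}$ meet transversally in $\C\PP^{n-1}$ for $1\le k<d$, and denote their intersection by $Z_k$. Let $S$ be the unit sphere of $\R^n$ and set
\begin{align*}
K_k&=\{u\in S\mid Y_k(u)=0\},\\
L_k&=\{(u,s)\in S\times[0,1]\mid (1-s)Y_k(u)+sY_{k+1}(u)=0\}.
\end{align*}
Zero is a regular value of the function defining $L_k$ and of its restrictions to $s=0$ and $s=1$. So $L_k$ is a compact manifold with boundary $K_k\sqcup K_{k+1}$. We call it the $k$-th \emph{layer}. The layer $L_0$ is a ball. Let
\[
M=L_0\cup_{K_1}L_1\cup_{K_2}\dots\cup_{K_{d-1}}L_{d-1}.
\]
The next lemma is an instance of Viro's patchworking \cite{Vir06}. We include a direct proof.

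\begin{lemma}\label{lem:sum}
There is a regular real polynomial whose top form is a positive multiple of $Y_d$ and whose real zero set is homeomorphic to the interior of $M$.
\end{lemma}

\begin{proof}
Let $f=\sum_{j=0}^d t^{j^2}Y_j$ with $t>0$ small, and put $r_k=t^{-2k}$. The polynomial $f$ has no zeros in the unit ball. For $r\ge r_d$, the function $u\mapsto f(ru)/(t^{d^2}r^d)$ on $S$ is uniformly $C^1$-close to $Y_d$. So the zero set in this region is $K_d\times[r_d,\infty)$.

For $r_k\le r\le r_{k+1}$, put $\rho=t^{2k+1}r\in[t,t^{-1}]$ and $s=\rho/(1+\rho)$. Up to a positive factor, $f(ru)$ is equal to
\begin{equation}\label{eq:shell}
(1-s)Y_k(u)+sY_{k+1}(u)+\sum_{m\ne0,1}\frac{t^{m(m-1)}\rho^m}{1+\rho}\,Y_{k+m}(u).
\end{equation}
The coefficients in the last sum are at most $t$. On compact subsets of $0<s<1$ their derivatives also tend to zero with $t$. Multiply this sum by a parameter $\lambda\in[0,1]$. For small $t$ and every $\lambda$, zero is a regular value of the resulting function and of its restriction to the boundary. For $s$ near $0$ or $1$ this follows by differentiating along $S$, and elsewhere it follows from $C^1$-convergence. By Ehresmann's theorem, the zero set of $f$ in the region $r_k\le r\le r_{k+1}$ is diffeomorphic to $L_k$.

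On the sphere $r=r_k$, both identifications of the zero set with $K_k$ come from paths of functions which are $C^1$-close to $Y_k$. They are therefore isotopic, and the pieces are glued as in $M$. Finally, a small generic change of the constant term makes $f$ regular without affecting these estimates.
\end{proof}

For $1\le k<d$, let $V_k$ be the blow-up of $\PP^{n-1}$ along $Z_k$. The strict transforms of $Y_k$ and $Y_{k+1}$ are disjoint copies of these hypersurfaces.

\begin{lemma}\label{lem:blowup}
For $1\le k<d$, the interior of $L_k$ is diffeomorphic to $\R V_k\setminus(\R Y_k\sqcup\R Y_{k+1})$.
\end{lemma}

\begin{proof}
The map $(u,s)\mapsto su/(1-s)$ identifies the interior with the set of non-zero $v\in\R^n$ such that $Y_k(v)+Y_{k+1}(v)=0$. Over an affine chart of $\R\PP^{n-1}$, this set is given by $Y_k+\rho Y_{k+1}=0$ with $\rho\in\R^*$. The same equation with $\rho\in\R\PP^1$ defines the blow-up, and the values $\rho=0,\infty$ give the two strict transforms.
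\end{proof}

\subsection{Forms close to alternating cones}\label{sec:cones}

Let $n\ge3$, and use coordinates $(a,b,x)$ on $\R^n$, where $x\in\R^{n-2}$. For $1\le k\le d$, let $g_k(w,x)$ be a regular real polynomial of degree $k$ in $n-1$ variables, with top form $G_k$. We make two assumptions.
\begin{enumerate}
\item[(C1)] For every $k$ we have $G_k(1,0)>0$.
\item[(C2)] For $1\le k<d$, the cones $G_k(b,x)=0$ and $G_{k+1}(a,x)=0$ in $\C\PP^{n-1}$ are non-singular and transverse along their intersection $Z^0_k$.
\end{enumerate}
Let $h_k(z,w,x)$ be the homogenization of $g_k$ with respect to a new variable $z$. For $\delta>0$ define
\[
Y_k=\begin{cases}h_k(\delta a,b,x)&\text{if $k$ is even},\\ h_k(\delta b,a,x)&\text{if $k$ is odd}.\end{cases}
\]
Each $Y_k$ differs from $h_k$ by a linear change of coordinates, so it is non-singular. As $\delta\to0$, the pair $Y_k,Y_{k+1}$ tends to the pair of cones in (C2), up to the exchange of $a$ and $b$. Thus for small $\delta$ the assumptions of Section \ref{sec:layers} hold, and $\R Z_k$ is diffeomorphic to $\R Z_k^0$.

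Choose a closed ball of radius $R$ in $\R^{n-1}$ so large that, for every $k$, the real zero set of $g_k$ deformation retracts onto its intersection with the ball. We also require the interior of the ball to contain the closures of all bounded components of $\{g_k\ne0\}$. For even $k$, set
\[
B_k=\{[1:b:x]\in\R\PP^{n-1}\mid \|(b,x)\|\le R\delta\},
\]
and let $\iota_k\colon B_k\to S$ be the lift with $a>0$. For odd $k$, make the same definitions with $a$ and $b$ exchanged. For even $k$ we have $Y_k(1,b,x)=\delta^kg_k(b/\delta,x/\delta)$, and similarly for odd $k$. So rescaling identifies $B_k$ with the ball of radius $R$, and $B_k\cap\R Y_k$ with the zero set of $g_k$ in that ball. Let $B_k^+$ and $B_k^-$ be the parts of $B_k$ corresponding to $g_k\ge0$ and $g_k\le0$.

\begin{lemma}\label{lem:balls}
Let $\delta$ be sufficiently small and let $1\le k\le d$. The ball $B_k$ is disjoint from $\R Y_{k-1}$, and from $\R Y_{k+1}$ if $k<d$. Let $L$ be a layer adjacent to $K_k$. The projection $L\to\R\PP^{n-1}$ maps the part of $L$ over $\iota_k(B_k)$ homeomorphically onto $B_k^-$, and the part over $-\iota_k(B_k)$ homeomorphically onto $B_k^+$. In both cases the points of $K_k$ correspond to $B_k\cap\R Y_k$.
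\end{lemma}

\begin{proof}
As $\delta\to0$, the values of $Y_{k\pm1}$ on $\iota_k(B_k)$ tend uniformly to $G_{k\pm1}(1,0)$, where $G_0=1$. By (C1) they are positive for small $\delta$. The products $Y_kY_{k\pm1}$ have odd degree. Hence, on the two lifts of $B_k$, they are non-positive exactly on $\iota_k(B_k^-)$ and $-\iota_k(B_k^+)$. Over such a point the equation of $L$ has exactly one solution $s\in[0,1]$, and this solution lies in $K_k$ if and only if $Y_k$ vanishes. Over the other points there is no solution.
\end{proof}

\section{Removing hyperplanes}\label{sec:remove}

The argument is a deletion and restriction induction, as for hyperplane arrangements \cite{Zas}. Each new hyperplane is placed much closer to the hyperplane at infinity than the previous ones.

\begin{proof}[Proof of Theorem \ref{thm:remove}]
We construct, by induction on $n$, an infinite sequence of hyperplanes such that the statement holds for each initial segment. Let $F(x_0,\dots,x_n)$ be the equation of $X$, and let $H_1=\{x_n=0\}$ be the hyperplane at infinity. The case $s=1$ holds by definition. If $n=1$, then $X$ consists of $d$ real points, and we take for $H_2,H_3,\dots$ any distinct real points outside $X\cup H_1$.

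Let $n\ge2$. The induction hypothesis applies to $X'=X\cap H_1$. It gives hyperplanes $H'_1,H'_2,\dots$ of $\PP^{n-1}$, with equations $\ell_1,\ell_2,\dots$, and maximal varieties $U'_s$. Suppose that $H_1,\dots,H_s$ have been constructed, and that
\[
H_{i+1}=\{x_n=\varepsilon_i\ell_i\}\quad\text{with }\varepsilon_i>0\quad\text{for }1\le i<s.
\]
Consider $H(\varepsilon)=\{x_n=\varepsilon\ell_s\}$ for $\varepsilon>0$, with homogeneous coordinates $x_0,\dots,x_{n-1}$. The traces of $X$, $H_1$, and $H_{i+1}$ on this hyperplane are defined respectively by
\[
F(x_0,\dots,x_{n-1},\varepsilon\ell_s),\qquad \ell_s,\qquad \varepsilon_i\ell_i-\varepsilon\ell_s.
\]
At $\varepsilon=0$ these forms define the simple normal crossing divisor $X'+H'_1+\dots+H'_s$. Therefore, for small $\varepsilon$ the traces have simple normal crossings, and so does $X+H_1+\dots+H_s+H(\varepsilon)$. Moreover, $U_s\cap H(\varepsilon)$ is diffeomorphic to $U'_s$, compatibly with complex conjugation.

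The function $\varphi=\ell_s/x_n$ is continuous and semialgebraic on $\R U_s$. By Hardt's theorem \cite[Theorem 9.3.2]{BCR}, it is a trivial fibration over some interval $(c,\infty)$. Take $\varepsilon$ small enough that also $1/\varepsilon>c$, and set $H_{s+1}=H(\varepsilon)$. Then $\R U_{s+1}$ is the disjoint union of the open sets $\{\varphi<1/\varepsilon\}$ and $\{\varphi>1/\varepsilon\}$. Using the trivialization, we obtain a homeomorphism
\begin{equation}\label{eq:split}
\R U_{s+1}\cong\R U_s\ \sqcup\ (\R U'_s\times\R).
\end{equation}
The Gysin sequence of the non-singular divisor $U_s\cap H_{s+1}$ in $U_s$ now gives
\[
b(\C U_{s+1})\le b(\C U_s)+b(\C U'_s)=b(\R U_s)+b(\R U'_s)=b(\R U_{s+1}).
\]
So $U_{s+1}$ is maximal. Formula \eqref{eq:beta} follows from \eqref{eq:split} by Pascal's rule.
\end{proof}

\section{Fibre products of Harnack curves}\label{sec:curves}

Let $F(w,x)$ be a non-singular real ternary form of degree $k$, where $x=(x_1,x_2)$, and suppose that $F(1,0)>0$. Denote by $\pi_F\colon\R F\to\R\PP^1$ the projection $[w:x]\mapsto[x]$. Let $A$ and $B$ be disjoint closed arcs of $\R\PP^1$. Set $I_j=A$ for odd $j$ and $I_j=B$ for even $j$.

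\begin{definition}\label{def:adapted}
The form $F$ is \emph{adapted to $(A,B)$} if it has the following properties.
\begin{enumerate}
\item Outside the interior of $A\cup B$, the map $\pi_F$ is a trivial covering with $k$ sheets, labelled $1,\dots,k$.
\item For $1\le j<k$ and each endpoint $e$ of $I_j$, the points of the sheets $j$ and $j+1$ over $e$ are the two ends of a component of $\pi_F^{-1}(I_j)$.
\item The set $\pi_F^{-1}(A\cup B)$ contains at least $\binom{k-1}{2}$ circles which are disjoint from the line $w=0$.
\item The binary form $F(0,x)$ has $k$ distinct real roots.
\end{enumerate}
\end{definition}

If $F$ is adapted, then the real affine curve $F(1,x)=0$ has $k$ unbounded components and at least $\binom{k-1}{2}$ ovals. Its total Betti number is thus at least $(k-1)^2+1$. Together with (4), this shows that $F(1,x)$ is flag maximal.

Adapted forms are obtained by Harnack's method. We give the details because we need to control the projection.

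\begin{lemma}\label{lem:harnack}
For every $k\ge1$, the forms of degree $k$ adapted to $(A,B)$ contain a non-empty open set.
\end{lemma}

\begin{proof}
Let $p_0=1$. For $1\le j\le k$, let $p_j$ be a binary form of degree $j$ with $j$ distinct roots in the interior of $I_j$. The form $p_{j-1}p_{j+1}$ has even degree and no roots in $I_j$. Choosing signs successively, we may assume that it is positive on $I_j$. For small $t>0$ put
\[
F=\sum_{j=0}^kt^{j^2}w^{k-j}p_j(x),\qquad P_x(r)=\sum_{j=0}^kt^{j^2}p_j(x)r^j,
\]
where $x$ is a unit vector in the second formula. The points of $\R F$ over $[x]$ with $w\ne0$ correspond to the real roots $r=1/w$ of $P_x$. Let $r_j=t^{-2j}$. If $p_j(x)$ is bounded away from zero, then for small $t$ the $j$-th term of $P_x$ dominates the sum of the others on the circle $|r|=r_j$. By Rouch\'e's theorem, $P_x$ then has exactly $j$ complex roots with $|r|<r_j$.

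Outside the interior of $A\cup B$ this applies to all $j$. Each annulus $r_{j-1}<|r|<r_j$ then contains exactly one root, which is real and simple. This root defines the sheet $j$ and gives (1).

Let $1\le j<k$ and $[x]\in I_j$. The values $p_{j\pm1}(x)$ are bounded away from zero. So $P_x$ has exactly two roots in the annulus $r_{j-1}<|r|<r_{j+1}$ and none on its boundary. If $p_j(x)=0$, then
\[
t^{j^2-1}\rho^{1-j}P_x(r_j\rho)\longrightarrow p_{j-1}(x)+p_{j+1}(x)\rho^2\qquad\text{as }t\to0,
\]
uniformly on compact subsets of $\C^*$. The two roots are therefore non-real. Now fix a point of $I_j$ between each two consecutive roots of $p_j$. For small $t$, the two roots over such a point are separated by the circle $|r|=r_j$, so they are real.

Fix $t$ for which all of this holds. These properties of the roots, as well as (4), persist on a neighbourhood of $F$ in the space of forms. Take any non-singular form in this neighbourhood. The part of its real curve with $[x]\in I_j$ and $r_{j-1}<|r|<r_{j+1}$ is a compact $1$-manifold, open and closed in $\pi_F^{-1}(I_j)$. Its boundary consists of the sheets $j$ and $j+1$ over the two endpoints of $I_j$. It is empty over the roots of $p_j$, which gives (2). It is non-empty between any two consecutive roots, so it contains at least $j-1$ circles. Summing over $j$ gives (3).
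\end{proof}

From now on we fix four disjoint closed arcs $A,C,B,D$, placed on $\R\PP^1$ in this cyclic order. Let $F$ be adapted to $(A,B)$ and let $G$ be adapted to $(C,D)$. Consider the curve
\[
Z=\{[a:b:x]\in\PP^3\mid F(b,x)=G(a,x)=0\}.
\]
It is the fibre product of the two plane curves over $\PP^1$. Suppose that the two complex projections have no common branch point. At each point of $Z$, the differentials of both equations are non-zero, and so is at least one of $\partial F/\partial b$ and $\partial G/\partial a$. So the two cones meet transversally.

\begin{proposition}\label{prop:fibre}
Let $F$ and $G$ be as above, of degrees $k$ and $l$, with no common branch point. Then
\[
b(\R Z)=kl(k+l-4)+4,
\]
so that $Z$ is maximal.
\end{proposition}

\begin{proof}
Over $A\cup B$, the curve $\R Z$ consists of $l$ copies of $\pi_F^{-1}(A\cup B)$. Over $C\cup D$ it consists of $k$ copies of $\pi_G^{-1}(C\cup D)$. This gives at least $l\binom{k-1}{2}+k\binom{l-1}{2}$ circles lying over the four arcs.

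Over each of the four complementary arcs, $\R Z$ consists of $kl$ segments, labelled by pairs of sheets. Set $J_j=C$ for odd $j$ and $J_j=D$ for even $j$. Let $1\le i<k$ and $1\le j<l$. By our choice of the cyclic order, the arcs $I_i$ and $J_j$ are consecutive. Consider the four segments with labels in $\{i,i+1\}\times\{j,j+1\}$ over the complementary arc between them. By Definition \ref{def:adapted}(2), those with the same second label are joined over $I_i$, and those with the same first label are joined over $J_j$. So the four segments close up to a circle.

In this way we obtain $(k-1)(l-1)$ further circles. They contain only $4(k-1)(l-1)$ of the $4kl$ segments, so there is at least one more component. Therefore,
\[
b(\R Z)\ge l(k-1)(k-2)+k(l-1)(l-2)+2(k-1)(l-1)+2.
\]
The right hand side is equal to $kl(k+l-4)+4=b(\C Z)$.
\end{proof}

\section{Maximal affine surfaces and threefolds}\label{sec:main}

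We first construct surfaces with a prescribed curve at infinity.

\begin{proposition}\label{prop:surface}
Let $F$ be an adapted ternary form of degree $d$. There is a maximal polynomial $g$ in three variables whose top form is $F$ and whose homogenization defines a maximal surface in $\PP^3$. In particular, $g$ is flag maximal.
\end{proposition}

\begin{proof}
Choose adapted forms $F_k$ of degree $k$ for $1\le k<d$, and let $F_d=F$. Let $g_k$ be obtained from the polynomial $F_k(1,x_1,x_2)$ by a linear change of coordinates and a choice of sign, so that (C1) holds. The cones in (C2) are unions of real lines, and they meet transversally in $k(k+1)$ real points. Apply Section \ref{sec:cones} with $n=3$, and let $M$ be the resulting compact surface.

By Lemma \ref{lem:blowup}, the layer $L_k$ is obtained by cutting along circles the blow-up of $\R\PP^2$ at $k(k+1)$ points. Hence $\chi(L_k)=1-k(k+1)$. This also holds for $k=0$. The layers are glued along circles, so
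\[
\chi(M)=d-\tfrac13(d^3-d).
\]

The real curve $g_k=0$ has $\binom{k-1}{2}$ ovals, so its complement in $\R^2$ has at least $\binom{k-1}{2}$ bounded components. The closure of such a component is a component of $B_k^+$ or of $B_k^-$ contained in the interior of $B_k$. By Lemma \ref{lem:balls}, it gives a connected component of each layer adjacent to $K_k$, with boundary in $K_k$. For $k<d$ the two copies have the same boundary, and their union is a closed component of $M$. The number of closed components obtained in this way is at least
\[
\sum_{k=1}^{d-1}\binom{k-1}{2}=\binom{d-1}{3}.
\]
For $k=d$ we obtain $\binom{d-1}{2}$ components with boundary. The component of $M$ containing $L_0$ is different from all of these. Consequently,
\begin{align*}
b(M)&=2b_0(M)+2b_2(M)-\chi(M)\\
&\ge4\binom{d-1}{3}+2\binom{d-1}{2}+2-\chi(M)=(d-1)^3+1.
\end{align*}
So the polynomial given by Lemma \ref{lem:sum} is maximal.

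The real part of its projective closure is a closed surface with Euler characteristic $\chi(M)$. It has at least $\binom{d-1}{3}$ components in $\R^3$, and at least one which meets the plane at infinity. Its total Betti number is therefore at least
\[
4\binom{d-1}{3}+4-\chi(M)=y_d,
\]
and this surface is maximal as well. The top form of the polynomial is a non-zero multiple of $F$ composed with a linear isomorphism. Undoing these two operations gives $g$.
\end{proof}

We now turn to threefolds. By Lemma \ref{lem:harnack}, we can choose forms $G_1,\dots,G_d$ with $\deg G_k=k$, adapted to $(A,B)$ for even $k$ and to $(C,D)$ for odd $k$. After applying to each of them a generic linear change of $x$ close to the identity, we may assume that consecutive forms have no common branch point. Let $g_k$ be the polynomial with top form $G_k$ given by Proposition \ref{prop:surface}. Conditions (C1) and (C2) are satisfied, so Section \ref{sec:cones} applies with $n=4$. We keep the notation of Section \ref{sec:prelim} for the resulting forms and layers. Propositions \ref{prop:surface} and \ref{prop:fibre} give
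\begin{equation}\label{eq:yz}
b(\R Y_k)=y_k\qquad\text{and}\qquad b(\R Z_k)=z_k:=k(k+1)(2k-3)+4.
\end{equation}

We estimate $b(M)$ with the Mayer--Vietoris sequence of the layers. The main point is that almost all of the homology of $\R Y_k$ comes from the ball $B_k$. Let $E_k$ denote the image of the reduced homology $\widetilde H_*(B_k\cap\R Y_k)$ in $H_*(\R Y_k)$.

\begin{lemma}\label{lem:E}
We have $\dim E_k=y_k-3$.
\end{lemma}

\begin{proof}
The space $B_k\cap\R Y_k$ is a deformation retract of the real affine surface $g_k=0$, whose total Betti number is $(k-1)^3+1$. The complement of this affine surface in $\R Y_k$ is the curve $\R G_k$. That curve has $\binom{k-1}{2}+1$ components, so its total Betti number is $k^2-3k+4$. By the Gysin sequence and \eqref{eq:triangle}, the image of $H_*(B_k\cap\R Y_k)$ in $H_*(\R Y_k)$ has dimension
\[
\tfrac12\bigl((k-1)^3+1+y_k-(k^2-3k+4)\bigr)=y_k-2.
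\]
The space $E_k$ is the kernel of the augmentation on this image.
\end{proof}

\begin{lemma}\label{lem:L}
For $1\le k<d$ we have $b(L_k)\ge z_k+y_k+y_{k+1}-6$.
\end{lemma}

\begin{proof}
Let $W=\R Y_k\sqcup\R Y_{k+1}\subset\R V_k$. By Lemma \ref{lem:balls}, the balls $B_k$ and $B_{k+1}$ are disjoint from $\R Z_k$, so they lift to $\R V_k$. Hence the kernel of $H_*(W)\to H_*(\R V_k)$ contains $E_k\oplus E_{k+1}$. Since $\R V_k$ is connected, the kernel also contains the sum of a point of $\R Y_k$ and a point of $\R Y_{k+1}$. This class is not in $E_k\oplus E_{k+1}$. By Lemma \ref{lem:E}, the map has rank at most $5$.

The blow-up formula gives $b(\R V_k)=b(\R\PP^3)+b(\R Z_k)=4+z_k$. By Lemma \ref{lem:blowup}, Poincar\'e--Lefschetz duality, and \eqref{eq:triangle},
\[
b(L_k)=\dim H_*(\R V_k,W)\ge(4+z_k)+(y_k+y_{k+1})-10.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:K}
We have $b(K_k)\le2y_k-4$.
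\end{lemma}

\begin{proof}
The manifold $K_k$ is the fixed locus of complex conjugation on the link $\Sigma=\{v\in\C^4\mid\|v\|=1,\ Y_k(v)=0\}$. So $b(K_k)\le b(\Sigma)$ by Smith's inequality. The link is a circle bundle over $\C Y_k$ whose Euler class modulo $2$ is the hyperplane class $h$. By the Lefschetz hyperplane theorem, $h\neq0$ in $H^2(\C Y_k;\Z_2)$. By Poincar\'e duality, multiplication by $h$ is then non-zero on both $H^0$ and $H^2$. The Gysin sequence and \eqref{eq:triangle} give $b(\Sigma)\le2y_k-4$.
\end{proof}

\begin{lemma}\label{lem:kernel}
For $1\le k<d$, the classes in $H_*(K_k)$ which vanish in both $H_*(L_{k-1})$ and $H_*(L_k)$ form a subspace of dimension at least $y_k-3$.
\end{lemma}

\begin{proof}
Let $T=B_k\cap\R Y_k=B_k^+\cap B_k^-$. Since $B_k$ is contractible, the Mayer--Vietoris sequence gives an isomorphism
\[
\widetilde H_*(T)\cong\widetilde H_*(B_k^+)\oplus\widetilde H_*(B_k^-).
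\]
Thus $\widetilde H_*(T)=N^+\oplus N^-$, where $N^\pm$ is the kernel of the map to $\widetilde H_*(B_k^\pm)$. By Lemma \ref{lem:balls}, the map from $T$ to either adjacent layer induced by $\iota_k\colon T\to K_k$ factors through $B_k^-$. The map induced by $-\iota_k$ factors through $B_k^+$. So the subspace
\[
(\iota_k)_*N^-+(-\iota_k)_*N^+\subset H_*(K_k)
\]
vanishes in both layers. The projection $K_k\to\R Y_k$ maps this subspace onto $E_k$, and the claim follows from Lemma \ref{lem:E}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flag}]
The case $n=1$ is clear. The cases $n=2$ and $n=3$ follow from Lemma \ref{lem:harnack} and Proposition \ref{prop:surface}. For $n=4$, consider the map
\[
\psi\colon\bigoplus_{k=1}^{d-1}H_*(K_k)\longrightarrow\bigoplus_{k=0}^{d-1}H_*(L_k)
\]
in the Mayer--Vietoris sequence of $M$. By \eqref{eq:triangle},
\[
b(M)=\sum_{k=0}^{d-1}b(L_k)-\sum_{k=1}^{d-1}b(K_k)+2\dim\ker\psi.
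\]
We have $b(L_0)=1$. Applying Lemmas \ref{lem:L}, \ref{lem:K}, and \ref{lem:kernel}, we obtain
\[
b(M)\ge1+\sum_{k=1}^{d-1}(z_k+y_k+y_{k+1}-8).
\]
By \eqref{eq:yk} and \eqref{eq:yz}, the $k$-th summand is
\[
4k^3-6k^2+4k-1=k^4-(k-1)^4.
\]
Therefore $b(M)\ge(d-1)^4+1$, and the polynomial given by Lemma \ref{lem:sum} is maximal. Up to a scalar and a linear change of coordinates, its top form is the homogenization of $g_d$. Since $g_d$ is flag maximal, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Apply Theorem \ref{thm:remove} with $s=n+1$ to a polynomial given by Theorem \ref{thm:flag}. The hyperplanes $H_1,\dots,H_{n+1}$ are in general position, so a real projective transformation takes them to the coordinate hyperplanes. Then $U_{n+1}$ is a non-degenerate hypersurface of degree $d$ in the torus, and by \eqref{eq:beta},
\[
b(\R U_{n+1})=\sum_{i=0}^{n-1}\binom ni\bigl((d-1)^{n-i}+1\bigr)=d^n+2^n-2.\qedhere
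\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
Let $f$ be a maximal polynomial of degree $d$ in $n$ variables. Its top form has an isolated singularity at the origin, with Milnor number $(d-1)^n$, and the polynomials $\varepsilon^df(v/\varepsilon)$ are a smoothing of it. For small $\varepsilon>0$, their real zero set in the unit ball is homotopy equivalent to the real zero set of $f$. So it has total Betti number $(d-1)^n+1$.
\end{proof}

\begin{example}
Consider the case $n=3$ of Theorem \ref{thm:torus}. By \eqref{eq:split}, the real surface in $(\R^*)^3$ is homeomorphic to the disjoint union of the affine surface from Proposition \ref{prop:surface}, three copies of the product of $\R$ with the affine curve $F(1,x)=0$, and $3d$ open discs. The inequalities in the proof of Proposition \ref{prop:surface} are equalities by the Smith--Thom bound. The surface therefore has
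\[
b_0=\binom{d+3}{3}+3,\qquad b_2=\binom{d-1}{3},\qquad b_1=d^3+6-b_0-b_2.
\]
For $d=1$ these are the seven regions cut out by four lines in $\R\PP^2$.
\end{example}

\end{document}
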